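# Beyond Lipschitz regularity in the two-phase problem for the infinity Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Teixeira and Urbano proved that bounded solutions of a two-phase free boundary problem for the infinity Laplacian are locally Lipschitz. We remove their free boundary condition and find the best possible gradient bound. We then show that the set of free boundary points with nonzero slope is countably $(n-1)$-rectifiable and satisfies a universal weighted $\mathcal H^{n-1}$ estimate. The solution has a unique two-plane expansion at $\mathcal H^{n-1}$-almost every free boundary point. Finally, using the interior estimates now available for infinity-harmonic functions, we show that solutions are $C^{1,\beta}$ in each phase and have a continuous gradient off the rectifiable set.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $\Delta_\infty u=\langle D^2u\,Du,Du\rangle$. Equations and inequalities for $\Delta_\infty$ are meant in the viscosity sense. Araújo, Teixeira and Urbano [ATU] studied the problem
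$$-\Delta_\infty u=f_\pm\ \text{ in }\{\pm u>0\},\qquad \max\{u_\nu^+,u_\nu^-\}\le\Lambda\ \text{ on }\mathcal R(u):=\Omega\cap\partial\{u\ne0\},\tag{1.1}$$
with $f_\pm$ bounded. Their main theorem bounds the Lipschitz constant of $u$ on $\Omega'\Subset\Omega$ by $C(L+\|u\|_\infty)$. Here $C$ depends on $n$ and $\operatorname{dist}(\Omega',\partial\Omega)$, and $L$ depends on $\|f_\pm\|_\infty$ and $\Lambda$.

### Previous results

We know of no later improvement for (1.1) itself. The closest results are the following.

* **Lipschitz bounds.** For the infinity Laplacian without a free boundary, see [CEG, LW, BM, Lg]. For two-phase problems with other operators, see [DS, FL].
* **Free boundaries.** For a cavity problem, [RST] proves porosity, and finite $\mathcal H^{n-1}$ measure in restricted cases. Chen and Jiang [CJ] recently proved rectifiability and finite measure for the dead-core equation $\Delta_\infty u=\lambda u_+^m$. There the slope vanishes on the free boundary, and the exact form of the equation yields tangent balls. Boundary differentiability [WY, H] is known when the boundary is assumed differentiable. For the Laplacian, [AKN] proves rectifiability and a.e. uniqueness of blow-ups where the Alt–Caffarelli–Friedman limit is positive.
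* **Interior regularity.** Infinity-harmonic functions satisfy a $C^{1,\alpha}$ estimate in the plane [ES], where any $\alpha<1/3$ is now allowed [X, STU]. The preprint [O] proves such an estimate for $n\ge3$. For $\Delta_\infty u=f$, the best general results we know are everywhere differentiability when $f\in C^1$ [Lg] and planar Sobolev estimates [KZZ]. Higher regularity is listed as open in [dSS].

### New results

In Theorems 1 and 2 we assume only that $u\in C(\Omega)$ and that, for some $K\ge0$,
$$\Delta_\infty u\ge-K\ \text{ in }\{u>0\},\qquad \Delta_\infty u\le K\ \text{ in }\{u<0\}.\tag{H}$$
**No free boundary condition is imposed.** Solutions of (1.1) satisfy (H) with $K=\max\{0,\sup f_+,\sup(-f_-)\}$. Put
$$\operatorname{Lip}u(x)=\lim_{r\to0}\operatorname{Lip}(u;B_r(x)),\qquad h_p(t)=\int_0^t(p^3-3Ks)_+^{1/3}\,ds,$$
$$E=\{x\in\Omega:\ u(x)=0,\ \operatorname{Lip}u(x)>0\}\subset\mathcal R(u).$$

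**Theorem 1 (sharp gradient bound).** *Assume (H). Let $B_d(x)\subset\Omega$ and $M=\sup_{B_d(x)}|u|-|u(x)|<\infty$. Then $\operatorname{Lip}u(x)\le p$, where $p\ge0$ solves $h_p(d)=M$. In particular,*
$$(\operatorname{Lip}u(x))^4\le (M/d)^4+4KM .$$
*The bound $p$ is attained for all $n,K,M,d$.*

This contains the theorem of [ATU], with no dependence on $\Lambda$ or $n$. Its proof is short, because $|u|$ is a subsolution across the free boundary; [ATU] makes the corresponding remark for $f_\pm=0$. Our main result is the next one.

**Theorem 2 (structure of the free boundary).** *Assume (H). Let $q=\max\{n-1,3\}$ if $K>0$, and $q=n-1$ if $K=0$.*

1. *Up to an $\mathcal H^{n-1}$-null set, $E$ is covered by countably many Lipschitz hypersurfaces.*
2. *If $B_{4r}\subset\Omega$, then on the concentric ball $B_r$,*
$$\int_{E\cap B_r}(\operatorname{Lip}u)^q\,d\mathcal H^{n-1}\le C(n)\Big(\frac1r\sup_{B_{4r}}|u|+(Kr)^{1/3}\Big)^q r^{n-1}.$$
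3. *For $\mathcal H^{n-1}$-a.e. $x\in\mathcal R(u)$ there are a unit vector $\nu$ and $a,b\in\mathbb R$ such that*
$$u(x+z)=a\,(z\cdot\nu)^++b\,(z\cdot\nu)^-+o(|z|).$$

Thus, whenever the slope is bounded below on $\mathcal R(u)$, the whole free boundary is rectifiable and has locally finite $\mathcal H^{n-1}$ measure. Applied to $(w-t)^+$, the theorem also covers every level set of every subsolution of $\Delta_\infty w\ge-K$.

The third theorem uses the following input. There are $\alpha_0\in(0,1)$ and $C$, depending only on $n$, such that bounded infinity-harmonic functions in $B_1$ satisfy
$$[Dh]_{C^{0,\alpha_0}(B_{1/2})}\le C\operatorname{osc}_{B_1}h.\tag{1.2}$$
For $n=2$ this is the published result [ES]. For $n\ge3$ it is Theorem 1.1 of the preprint [O]. Theorems 1 and 2 do not use (1.2).

**Theorem 3 (continuity of the gradient).** *Let $\beta=\alpha_0/(6+5\alpha_0)$. If $u$ is bounded and continuous and $-K\le\Delta_\infty u\le K$ in $B_r$, then*
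$$r^\beta[Du]_{C^{0,\beta}(B_{r/4})}\le C\big(r^{-1}\operatorname{osc}_{B_r}u+(Kr)^{1/3}\big).$$
*Consequently, every solution of (1.1) is $C^{1,\beta}_{\rm loc}$ in each phase, is differentiable at every point of $\Omega\setminus E$, and has a continuous gradient on $\Omega\setminus E$.*

By [STU], any $\beta<1/23$ is allowed in the plane.

### Sharpness of Theorem 2

* The functions $\varepsilon^{4/3}\sin(x_1/\varepsilon)$ solve (1.1) with $|f_\pm|\le1$ and $\Lambda=1$. For them the integral in part 2 with exponent $s$ is of order $\varepsilon^{s/3-1}$. So $q=3$ is optimal when $K>0$ and $n\le4$.
* Every closed set is the zero set of a smooth nonnegative function. So $\mathcal R(u)\setminus E$ can have positive volume.
* For $u=(x_1^2+x_2^2)^{1/2}$, the expansion fails on a set of dimension $n-2$.

We do not claim that $\beta$ is optimal, or that $q$ is optimal in the remaining cases.

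### Method and tools

We attach to each point $x$ the largest slope $\Sigma(x)$ of a parabolic profile that $|u|$ dominates along some path starting at $x$. The level sets of $\Sigma$ satisfy an inequality of inverse mean curvature flow type. This yields a bounded vector field, essentially $\Sigma^qD\Sigma/|D\Sigma|$, whose divergence is a measure. We show that this measure has density $|a|^q+|b|^q$ almost everywhere on $E$.

The construction is related to the eikonal patching of [J, CGW]. A different link with inverse mean curvature flow, through planar streamlines, appears in [M, X]. Section 2 adapts the cone comparison and increasing slope estimate of [CEG], using the radial solutions of [LW].

Write $\Theta(\mu,x)=\lim_{r\to0}\mu(B_r(x))/(\omega_{n-1}r^{n-1})$, and $\Theta^*$ for the upper limit. We use four standard facts.

**(G1)** For a Radon measure $\mu$ and a Borel set $B$, $\int_B\Theta^*(\mu,\cdot)\,d\mathcal H^{n-1}\le\mu(B)$ [AFP, Theorem 2.56].

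**(G2)** For any set $B$, $\limsup_{r\to0}r^{1-n}\mathcal H^{n-1}_\infty(B\cap B_r(x))>0$ at $\mathcal H^{n-1}$-a.e. $x\in B$ [F, 2.10.19]. The content $\mathcal H_\infty^{n-1}$ is upper semicontinuous under Hausdorff convergence of compact sets.

**(G3)** The set where a $BV$ function has no approximate limit is countably $(n-1)$-rectifiable, and $\mathcal H^{n-1}$-a.e. point of it is a jump point [AFP, Theorem 3.78].

**(G4)** If $\Theta(\mu,x)$ exists in $(0,\infty)$ for $\mu$-a.e. $x$, then $\mu$ is $(n-1)$-rectifiable [P]. In that case $r^{1-n}\mu(x+r\,\cdot)$ has a unique limit as $r\to0$, for $\mu$-a.e. $x$ [AFP, Theorem 2.83].

Throughout, a *path* is a $1$-Lipschitz curve.

## 2. Slopes and ascent paths

Let $v=|u|$. A test function touching $v$ from above at a zero has a minimum there, so its gradient vanishes. Hence (H) gives
$$\Delta_\infty v\ge-K\quad\text{in }\Omega.$$
Set $S(x)=\limsup_{y\to x}(v(y)-v(x))^+/|y-x|$.

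**Lemma 2.1.** *Let $\overline B_R(x)\subset\Omega$ and $p^3\ge3KR$. If $v\le v(x)+h_p(R)$ on $\partial B_R(x)$, then $v\le v(x)+h_p(|\cdot-x|)$ in $B_R(x)$. In particular, $S(x)\le p$.*

*Proof.* Let $\tilde h(t)=\int_0^t(p^3-3Ks+\varepsilon(2R-s))^{1/3}ds\ge h_p(t)$. In the punctured ball, $\tilde h(|\cdot-x|)$ is smooth and its infinity Laplacian is $-K-\varepsilon/3$. So $v-v(x)-\tilde h(|\cdot-x|)$ has no positive maximum. Let $\varepsilon\to0$. ∎

Since $h_p(R)\ge R(p^3-3KR)^{1/3}$, the lemma gives
$$S(x)^3\le3KR+R^{-3}\big(\max\nolimits_{\overline B_R(x)}v-v(x)\big)^3 .$$
The right side is continuous in $x$, and its upper limit as $R\to0$ is at most $S(x)^3$. So $S$ is finite and upper semicontinuous.

By the Dini derivative criterion, the Lipschitz constant of $v$ on a convex set is at most the supremum of $S$ there. The same holds for $u$, since $u$ vanishes somewhere on any segment along which it changes sign. Therefore
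$$\operatorname{Lip}u=\operatorname{Lip}v=S.$$

**Proof of Theorem 1.** Let $p'>p$, and choose $R<d$ with $h_{p'}(R)\ge M$. If $3KR>p'^3$, decrease $R$ to $p'^3/(3K)$; this does not change $h_{p'}(R)$. Lemma 2.1 gives $S(x)\le p'$, and hence $S(x)\le p$.

Next, $p^4=h_p'(d)^4+4Kh_p(d)$, and $h_p'(d)\le M/d$ by concavity. This gives the explicit bound. Finally, $\operatorname{sign}(x_1)h_p(|x_1|)$ satisfies (H) and has slope $p$ at the origin. ∎

**Lemma 2.2 (ascent paths).** *If $S(y)\ge p>0$ and $\overline B_R(y)\subset\Omega$, there is a path $\gamma:[0,R]\to\Omega$ from $y$ with*
$$v(\gamma(t))\ge v(y)+h_p(t)\ge v(y)+pt-\frac{3K}{2p^2}t^2 .$$

*Proof.* Suppose $S(z)\ge s$, $s^3>3K\delta$ and $\overline B_\delta(z)\subset\Omega$. Let $z'$ maximize $v$ on $\partial B_\delta(z)$. Let $s'$ be the least number $\ge(3K\delta)^{1/3}$ with $v(z')\le v(z)+h_{s'}(\delta)$.

Lemma 2.1 gives $s'\ge s$, so $v(z')=v(z)+h_{s'}(\delta)$ by minimality. Using Lemma 2.1 along the radius that ends at $z'$, we get $\operatorname{Lip}v(z')\ge h_{s'}'(\delta)$. Thus
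$$v(z')\ge v(z)+h_s(\delta),\qquad S(z')^3\ge s^3-3K\delta .$$

Iterating from $y$ gives points $y_i$ with $|y_{i+1}-y_i|=\delta$ and $v(y_i)\ge v(y)+h_p(i\delta)$, as long as $i\delta\le R$ and $3Ki\delta<p^3$. Join them by segments and let $\delta\to0$ using Arzelà–Ascoli. Keep the path constant once $3Kt\ge p^3$. The second inequality follows from $x_+^{1/3}\ge x$ for $x\le1$. ∎

## 3. The auxiliary function

For Theorem 2 we may assume that $B_{4r}$ is centered at $0$ and that $L=r^{-1}\sup_{B_{4r}}|u|+(Kr)^{1/3}\in(0,\infty)$. Replace $v$ by $|u(r\,\cdot)|/(5Lr)$. In Sections 3–6 we thus assume
$$0\le v\le\tfrac15,\qquad \Delta_\infty v\ge-K\ \text{ in }B_4,\qquad K\le\tfrac1{100}.$$
By Theorem 1, $v$ is $1$-Lipschitz on $B_2$.

Let $k=1/3$ if $K>0$ and $k=1$ if $K=0$, so that $q=\max\{n-1,1/k\}$. For $T>0$ define the profile
$$\phi(T,t)=T^kt-\tfrac12T^{k-1}t^2 .$$
It increases in $t$ up to $t=T$ and decreases afterwards. With $\theta=t/T$,
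$$\phi_t=T^k(1-\theta),\qquad\phi_T=T^k\big(k\theta+\tfrac{1-k}2\theta^2\big).$$
If $S(y)\ge p\ge T^k/4$, the ascent path of Lemma 2.2 satisfies
$$v(\gamma(s))\ge v(y)+ps-\tfrac14T^{k-1}s^2.\tag{3.1}$$
This lower bound is strictly less concave than the profile.

Call $T>0$ *admissible* at $x\in B_2$ if some path $\gamma:[0,T]\to B_4$ from $x$ satisfies $v(\gamma(t))\ge\phi(T,t)$ on $[0,T]$. Taking $t=T$ shows that $T<1$. Define
$$\tau(x)=\sup\{T:\ T\text{ is admissible at }x\},\qquad\Sigma=\tau^k,$$
with $\sup\emptyset=0$. By Arzelà–Ascoli, $\tau$ is upper semicontinuous, and the supremum is attained when it is positive. We shall use the following observation several times.

**(P)** *If $T=\tau(x)>0$, no path from $x$ satisfies $v(\gamma(t))>\phi(T,t)$ for all $t\in[0,T]$.*

Indeed, such a path, kept constant after time $T$, would make a slightly larger number admissible.

Call $(x,\xi)$ a *contact pair* if $\xi=D\psi(x)$ for some $\psi\in C^2$ touching $\tau$ from above at $x\in B_2$.

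**Lemma 3.1.** *Let $\psi\in C^2$ touch $\tau$ from above at $x$. Put $\xi=D\psi(x)$ and suppose $T=\tau(x)>0$. Assume that $|\xi|>4$ or $v(x)\le T^{1+k}/512$. Then there are $\rho\in(0,T/2]$, a unit vector $e$ and a path $\gamma:[0,2T]\to B_4$ with the following properties.*

* *(a) $\gamma(t)=x+te$ on $[0,\rho]$, and $v(\gamma(t))\ge\phi(T,t)$ on $[0,2T]$, with equality exactly at $t=\rho$.*
* *(b) $\xi=|\xi|e$ and $T/\rho\le k|\xi|+2$. If $v(x)\le T^{1+k}/512$, then $|\xi|\ge6$.*
* *(c) $\psi_{\omega\omega}(x)\ge-|\xi|/\rho$ for every unit vector $\omega\perp e$.*
* *(d) If $|\xi|\le6$, then $\psi_{ee}(x)\ge-2N/T$, where $N$ is an absolute constant.*

*Proof.* Take a path $\gamma$ showing that $T$ is admissible, and let $G(t)=v(\gamma(t))-\phi(T,t)\ge0$. By (P), $G$ has a first zero $\rho\in[0,T]$.

*Step 1: if $v(x)\le T^{1+k}/512$, then $\rho\le T/8$.* Put $\kappa=T^{k-1}/8$ and $\rho_*=\min\{\rho,T/2\}$. It suffices to show that $v(x)\ge\kappa\rho_*^2$.

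Suppose not, and let $t_1$ minimize $\sqrt{G(t)}+\sqrt\kappa\,t$ on $[0,\rho_*]$. Then $t_1<\rho_*$ and $0<G(t_1)\le G(0)<\kappa T^2/4$. Put $m=2\sqrt{\kappa G(t_1)}<T^k/8$. Minimality gives $G(t_1+s)\ge G(t_1)-ms$ for small $s>0$. Hence
$$S(\gamma(t_1))\ge\phi_t(T,t_1)-m\ge T^k/4 .$$
Replace $\gamma$ after time $t_1$ by an ascent path. By (3.1), the new gap at time $t_1+s$ is at least
$$G(t_1)-ms+2\kappa s^2\ge G(t_1)/2>0.$$
This contradicts (P).

*Step 2: if $\rho>T/2$, then $|\xi|\le4$.* From a point $z$ with $s=|z-x|$ small, go straight to $x$ and then follow $\gamma$. We have
$$\phi(T-4s,t+s)=\phi(T,t)+s(\phi_t-4\phi_T)(T,t)+O(s^2).$$
On $[T/2,T]$, $\phi_t-4\phi_T\le-T^k/6$. On $[0,T/2]$, $G$ has a positive minimum, and $v(x)>0$ takes care of the initial segment. So $T-4s$ is admissible at $z$. Thus $\psi(z)\ge T-4|z-x|$ near $x$, and $|\xi|\le4$.

*Step 3: shifting the profile.* By Steps 1 and 2, $\rho\le T/2$. Since $G\ge0=G(\rho)$, we have $S(\gamma(\rho))\ge\phi_t(T,\rho)\ge T^k/2$. Replace $\gamma$ after time $\rho$ by an ascent path, up to time $2T$. By (3.1),
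$$G>0\ \text{ on }[0,\rho),\qquad G(t)\ge\tfrac14T^{k-1}(t-\rho)^2\ \text{ on }[\rho,2T].\tag{3.2}$$
Fix $\lambda'\in\mathbb R$. If $|\delta|$ is small and $\delta\,(\lambda'\phi_T-\phi_t)(T,\rho)<0$, then
$$\phi(T+\lambda'\delta,t-\delta)\le v(\gamma(t))\quad\text{for }t\in[0,2T].\tag{3.3}$$
Near $t=\rho$ this follows from Taylor expansion in $\delta$. Away from $\rho$ it follows from (3.2).

Suppose $\rho=0$. Then $\phi_T(T,\rho)=0$, so (3.3) holds for every $\lambda'$ and all small $\delta>0$. The path $\gamma(\delta+\cdot)$ gives $\psi(\gamma(\delta))\ge\tau(\gamma(\delta))\ge T+\lambda'\delta$. This is impossible for $\lambda'>|\xi|$. Hence $\rho>0$, and we may set
$$\lambda=\phi_t(T,\rho)/\phi_T(T,\rho)>0.$$

Fix $t_0\in(0,\rho)$ and let $y=\gamma(t_0)$. Consider paths $\eta$ that reach $y$ at time $t_0-\delta$, where $\delta\to0$ and $\eta$ converges uniformly to $\gamma|_{[0,t_0]}$. Continue them along $\gamma$. Using $\min_{[0,t_0]}G>0$ on the first piece and (3.3) on the second, we obtain, for each $\epsilon>0$, eventually
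$$\tau(\eta(0))\ge T+\lambda\delta-\epsilon|\delta|.\tag{3.4}$$
For $\delta=0$, use $G\ge0$ in place of (3.3).

*Step 4: proof of (a)–(c).* Suppose $|y-x|<t_0$. For small $s>0$, the curve
$$(1-s)\gamma(t)+s\big(x+t(y-x)/t_0\big),\qquad 0\le t\le t_0,$$
can be run as a path in time $t_0-s(t_0-|y-x|)$. Then (3.4) gives $\tau(x)>T$, which is false. So $|\gamma(t_0)-x|=t_0$ for all $t_0<\rho$. With (3.2), this proves (a).

For $z$ near $x$, apply (3.4) to the segment from $z$ to $y$, for which
$$\delta=t_0-|z-y|=e\cdot(z-x)+O(|z-x|^2).$$
Since $\psi\ge\tau$, we get $\xi=\lambda e$. We also get $\psi\ge T$ on $\partial B_{t_0}(y)$ near $x$. Differentiating twice along great circles gives $\psi_{\omega\omega}(x)+\lambda/t_0\ge0$. Letting $t_0\to\rho$ proves (c).

With $\theta=\rho/T$ and $c=(1-k)/(2k)\in\{0,1\}$, we compute
$$\frac1\theta-k\lambda=\frac1\theta-\frac{1-\theta}{\theta(1+c\theta)}=\frac{1+c}{1+c\theta}\le2 .$$
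Together with Step 1, this proves (b).

*Step 5: proof of (d).* Let $\lambda\le6$, so that $\rho\ge T/8$ by (b). Put $T'=T+\lambda\delta-N\delta^2/T$, with $0<\delta\le T/N$ small. For $t\in[0,2T]$, Taylor's formula gives
$$\phi(T',t-\delta)\le\phi(T,t)+\delta H(t)-N\delta^2\phi_T(T,t)/T+CT^{k-1}\delta^2 ,$$
where $H=(\lambda\phi_T-\phi_t)(T,\cdot)$ and $C$ is absolute.

The function $H$ is increasing, $H(\rho)=0$, and $H'\le CT^{k-1}$. By (3.2) and Young's inequality, $\delta H\le G+C^2T^{k-1}\delta^2$. For $t\ge T/16$ we have $\phi_T/T\ge T^{k-1}/48$. So a large absolute $N$ gives $\phi(T',t-\delta)\le v(\gamma(t))$ for these $t$. On $[0,T/16]$ the same holds for small $\delta$, because $G>0$ there.

Hence $\psi(x+\delta e)\ge\tau(x+\delta e)\ge T'$, which proves (d). ∎

## 4. The flux measure

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,5]$ and $\chi=1$ on $[6,\infty)$. Let $A(\xi)=\chi(|\xi|)\,\xi/|\xi|$, with $A(0)=0$. With $e=\xi/|\xi|$, the matrix
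$$DA(\xi)=\chi'\,e\otimes e+\frac{\chi}{|\xi|}(I-e\otimes e)$$
is bounded and nonnegative.

**Proposition 4.1.** *We have $\Sigma^{q+1}\in BV_{\rm loc}(B_{3/2})$. Moreover, there are a vector field $Y$ on $B_{3/2}$ with $|Y|\le1$ and a constant $C_0=C_0(n)$ such that the following hold for $X=\Sigma^qY$.*

* *(a) $\mu:=\operatorname{div}X+C_0\,dx$ is a nonnegative Radon measure, and $\mu(B_1)\le C(n)$.*
* *(b) Let $U\subset B_{3/2}$ be open. If $A(\xi)$ lies in a fixed closed ball for all contact pairs $(x,\xi)$ with $x\in U$, then $Y$ lies in that ball a.e. in $U$.*

*Proof.* For small $\varepsilon$, consider on $B_{3/2}$ the sup-convolution
$$g(z)=\tau_\varepsilon(z)=\max_{x\in B_2}\Big\{\tau(x)-\frac{|z-x|^2}{2\varepsilon}\Big\}.$$
It is semiconvex, $0\le g\le1$, and $\tau_\varepsilon\downarrow\tau$ pointwise as $\varepsilon\downarrow0$.

Let $z$ be a point of twice differentiability of $g$, and let $x$ be a maximizer. Then $|x-z|\le\sqrt{2\varepsilon}$ and $\tau(x)\ge g(z)$. Also $\tau(x+h)-\tau(x)\le g(z+h)-g(z)$ for small $h$. So for every $\eta>0$, a quadratic with gradient $Dg(z)$ and Hessian $D^2g(z)+\eta I$ touches $\tau$ from above at $x$. In particular, $(x,Dg(z))$ is a contact pair.

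Write $\lambda=|Dg(z)|$. If $\lambda>4$, then $g(z)>0$, and Lemma 3.1 gives
$$g_{\omega\omega}\ge-\frac{\lambda(k\lambda+2)}{g}\quad(\omega\perp e),\qquad g_{ee}\ge-\frac{2N}g\quad\text{if }\lambda\le6 .$$

As distributions, $\operatorname{div}A(Dg)\ge\operatorname{tr}(DA(Dg)D^2g)$, where $D^2g$ is the a.e. Hessian. To see this, mollify $g$ and use Fatou's lemma. The lemma applies because $DA$ is bounded and nonnegative and the mollified Hessians are at least $-I/\varepsilon$.

For $s\ge q$ we have $ks\ge1$, and therefore
$$\begin{aligned}\operatorname{div}\big(g^{ks}A(Dg)\big)&\ge g^{ks-1}\big[ks\,\chi\lambda-(n-1)\chi\,(k\lambda+2)-2N\chi'\big]\\&\ge k(s-n+1)\,g^{ks-1}\chi\lambda-C_0 .\end{aligned}\tag{4.1}$$
Here $\chi$ and $\chi'$ are evaluated at $\lambda$, and $C_0=2(n-1)+2N\max\chi'$.

Take $s=q+1$ and test (4.1) with a cutoff function. Since $\lambda\le\chi\lambda+6$, the functions $\tau_\varepsilon^{k(q+1)}$ are bounded in $W^{1,1}_{\rm loc}$, uniformly in $\varepsilon$. Hence $\Sigma^{q+1}\in BV_{\rm loc}$.

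Let $Y$ be a weak-* limit of $A(D\tau_\varepsilon)$ along a sequence $\varepsilon\to0$. Then (4.1) with $s=q$ gives $\mu\ge0$. Testing with a cutoff and using $|X|\le1$ bounds $\mu(B_1)$. Part (b) holds because $|x-z|\le\sqrt{2\varepsilon}$ and closed convex constraints pass to weak limits. ∎

## 5. Blow-ups

Fix $x_0\in E\cap B_1$ and put $\alpha=S(x_0)\in(0,1]$. For $r_j\to0$ set
$$v_j(z)=\frac{v(x_0+r_jz)}{r_j},\quad\Sigma_j(z)=\Sigma(x_0+r_jz),\quad X_j(z)=X(x_0+r_jz),\quad\mu_j=r_j^{1-n}\mu(x_0+r_j\,\cdot).$$
Along a subsequence, $v_j\to w$ locally uniformly, $X_j\rightharpoonup X_\infty$ weakly-*, and $\mu_j\rightharpoonup\mu_\infty=\operatorname{div}X_\infty$. We call this a *blow-up* at $x_0$.

The function $w$ is $\alpha$-Lipschitz. The definition of $\tau$ gives $\Sigma(x_0)\le\alpha$. By upper semicontinuity, $\limsup\Sigma_j(z_j)\le\alpha$ for every bounded sequence $z_j$.

Call $e$ a *limit direction at $z$* if, along a subsequence, there are contact pairs $(x_0+r_jz_j,\xi_j)$ with $z_j\to z$ and $A(\xi_j)\to e$. Proposition 4.1(b) has the following consequence.

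**(T)** *Suppose $\Sigma_j$ converges to a constant $\sigma$ on an open set $U$. Suppose every limit direction at every $z\in U$ satisfies $|e-\nu|\le m(z)$, where $\nu$ is fixed and $m$ is continuous. Then $|X_\infty-\sigma^q\nu|\le\sigma^qm$ a.e. in $U$.*

Indeed, fix $z\in U$ and $\eta>0$. By compactness, for some neighborhood $U'$ of $z$ and all large $j$, every contact pair over $x_0+r_jU'$ satisfies $|A(\xi)-\nu|\le m(z)+\eta$. Now apply Proposition 4.1(b) and pass to the limit.

**Lemma 5.1.** *Let $z_j\to z$ and $\sigma>0$. The following hold, also along subsequences.*

* *(i) If $w(z)>0$, $|e|=1$ and $w(z+te)\ge\sigma t$ for all $t\ge0$, then $\liminf\Sigma_j(z_j)\ge\sigma$.*
* *(ii) If $\Sigma_j(z_j)\to\sigma$, there is a path $\gamma$ from $z$ with $w(\gamma(t))\ge\sigma t$ for all $t\ge0$.*
* *(iii) In (ii), suppose also that $w(z)>0$ and that all such paths lie in a convex set on which $w$ is $\sigma$-Lipschitz. If $(x_0+r_jz_j,\xi_j)$ are contact pairs and $A(\xi_j)\to e$, then $|e|=1$ and $w(z+te)\ge\sigma t$ for all $t\ge0$.*

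*Proof.* Write $x_j=x_0+r_jz_j$.

(i) Necessarily $\sigma\le\alpha$. Fix $\sigma'\in(0,\sigma)$. The function $w(z+te)-\sigma't$ is positive and tends to infinity. So for some $R$ and all large $j$, the function $v_j(z_j+te)-\sigma't$ is positive on $[0,R]$ and attains its minimum there at some $t_j<R$.

Then $S(x_j+r_jt_je)\ge\sigma'$. Go straight from $x_j$ to this point and continue along an ascent path. By (3.1), $(\sigma')^{1/k}$ is admissible at $x_j$.

(ii) Let $T_j=\tau(x_j)$. Rescale paths showing that $T_j$ is admissible, and pass to a limit. The claim follows because $\phi(T_j,r_jt)/r_j\to\sigma t$ locally uniformly.

(iii) We have $v(x_j)\to0$ and $T_j\to\sigma^{1/k}>0$. So for large $j$, Lemma 3.1 gives $\rho_j,e_j,\gamma_j$, with $|\xi_j|\ge6$. Thus $A(\xi_j)=e_j$. Also
$$v(x_j)-\rho_j\le v(\gamma_j(\rho_j))=\phi(T_j,\rho_j)\le\rho_j,$$
so $\liminf\rho_j/r_j\ge w(z)/2>0$. A limit $\gamma$ of the rescaled paths $\gamma_j$ is therefore a path as in (ii) that equals $z+te$ for small $t$. It remains to show that $|\gamma(R)-z|=R$ for every $R$.

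Suppose $|\gamma(R)-z|<R'<R$. Build a new path from $x_j$ as follows. Go straight to $\gamma_j(r_jR)$ in time $r_jR'$, follow $\gamma_j$ until $\gamma_j(T_j)$, and then stop.

On the rescaled limit of the first piece, the value of $w$ at time $t$ is at least
$$\sigma R-\sigma(R'-t)=\sigma t+\sigma(R-R').$$
So for large $j$, $v$ is strictly above $\phi(T_j,\cdot)$ on the first piece. It is strictly above on the second piece, because the path is ahead of schedule and $\phi(T_j,\cdot)$ is strictly increasing on $[0,T_j]$. It is strictly above on the third, because $v(\gamma_j(T_j))>\phi(T_j,T_j)$ by Lemma 3.1(a). This contradicts (P). ∎

Let $\mathcal L$ be the set of affine functions $\ell\le w$ with $|D\ell|=\alpha$, and put
$$F=\{z:\ \ell(z)\le0\text{ for all }\ell\in\mathcal L\}.$$
This is a closed convex set containing $\{w=0\}$.

Suppose a path from $z$ satisfies $w(\gamma(t))\ge\alpha t$ for all $t\geq 0$. Then $|\gamma(t)-z|\to\infty$, and $w(y)\ge\alpha(|\gamma(t)-z|-|\gamma(t)-y|)$ for all $y$. If $e$ is a limit point of $(\gamma(t)-z)/|\gamma(t)-z|$ as $t\to\infty$, it follows that
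$$y\mapsto\alpha\,e\cdot(y-z)\quad\text{belongs to }\mathcal L.\tag{5.1}$$
Blowing up an ascent path from $x_0$ gives such a path from $0$. Hence
$$w(y)\ge\alpha\,e_0\cdot y\quad\text{for some unit vector }e_0.\tag{5.2}$$

**Lemma 5.2.**

* *(a) If $z\notin F$ and $z_j\to z$, then $\Sigma_j(z_j)\to\alpha$.*
* *(b) If $z\in\operatorname{int}F$, then $\limsup\Sigma_j(z)<\alpha$.*
* *(c) If $P\cap B_s\subset F\subset P$ for a hyperplane $P\ni0$, then $\mu_\infty=2\alpha^q\mathcal H^{n-1}$ on Borel subsets of $P\cap B_s$.*

*Proof.* For (a), choose $\ell\in\mathcal L$ with $\ell(z)>0$ and apply Lemma 5.1(i) with $e=D\ell/\alpha$. Part (b) follows from Lemma 5.1(ii) and (5.1).

For (c), write $z=(z',z_n)$ with $P=\{z_n=0\}$, and let $\nu$ be the $n$th coordinate vector. Fix $s'<s$. Let $e=(e',e_n)$ be a limit direction at $z$, where $|z'|<s'$ and $z_n\ne0$.

By (a), Lemma 5.1(iii) and (5.1), we have $|e|=1$ and $e\cdot(y-z)\le0$ for all $y\in P\cap B_s$. Hence $(s-s')|e'|\le e_nz_n$, and so
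$$|e-\operatorname{sign}(z_n)\nu|\le\frac{2|z_n|}{s-s'}.$$
By (T), $X_\infty=\alpha^q\operatorname{sign}(z_n)\nu+O(|z_n|)$ for $|z'|<s'$.

Test $\mu_\infty=\operatorname{div}X_\infty$ with $\zeta(z')\zeta_1(z_n/\varepsilon)$, where $\zeta\in C_c^\infty(\{|z'|<s'\})$, $\zeta_1\in C_c^\infty(\mathbb R)$ and $\zeta_1(0)=1$. Letting $\varepsilon\to0$ gives $\int_P\zeta\,d\mu_\infty=2\alpha^q\int\zeta\,dz'$. ∎

**Lemma 5.3.** *Suppose all blow-ups at $x_0$ vanish on one hyperplane $P=\nu^\perp$. Then there are $a,b\ge0$ with $\max\{a,b\}=\alpha$ such that*
$$v(x_0+z)=a(z\cdot\nu)^++b(z\cdot\nu)^-+o(|z|),\qquad\Theta(\mu,x_0)=a^q+b^q .$$

*Proof.* Translate so that $x_0=0$. The hypothesis says that $v(z)=o(|z|)$ on $P$. Let $H^+=\{z\cdot\nu>0\}$, and let $a$ be the supremum of $\operatorname{Lip}(w;H^+)$ over all blow-ups $w$. We claim that every blow-up equals $a\,z\cdot\nu$ on $H^+$. This is clear if $a=0$.

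Let $0<s<a$. Choose a blow-up $w$ and a unit-speed segment $z+te$, $0\le t\le l$, in $H^+$ such that $w(z+le)-sl>w(z)$. Fix a number $c$ strictly between these two values. For large $j$, let $t_j$ be the last time in $[0,l]$ at which $v_j(z+te)-st=c$. The points $y_j=r_j(z+t_je)\in H^+$ satisfy
$$y_j\to0,\qquad S(y_j)\ge s,\qquad v(y_j)\ge c'|y_j|,$$
with $c'\in(0,s/2]$ independent of $j$.

On a fixed short time interval, the ascent paths from $y_j$ satisfy
$$v(\gamma_j(t))\ge c'|y_j|+h_s(t)\ge c'(|y_j|+t).$$
The right side is positive and at least $c'|\gamma_j(t)|$. So, after shortening the interval, these paths cannot meet $P$ for large $j$. A limit of them is a path from $0$ in $\overline{H^+}$ with $v(\gamma(t))\ge h_s(t)$.

Consequently, *every* blow-up $\tilde w$ satisfies $\max_{\overline{H^+}\cap\overline B_t}\tilde w\ge st$ for all $t>0$. Let $s\to a$. Since $\tilde w\le a\,z\cdot\nu$ on $\overline{H^+}$, we get $\tilde w(t\nu)=at$. Then, for $z\in H^+$,
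$$\tilde w(z)\ge at-a|z-t\nu|\longrightarrow a\,z\cdot\nu\quad\text{as }t\to\infty.$$
This proves the claim. The same argument on the other side gives $b$. So the blow-up $w$ is unique, which is the stated expansion, and $\max\{a,b\}=S(0)=\alpha$.

For the density, let $z_j\to z\in H^+$. A path from $z$ with $w(\gamma(t))\ge\sigma t$ and $\sigma>0$ cannot meet $P$. It therefore stays in $H^+$, and $\sigma\le a$. By Lemma 5.1(i) and (ii), $\Sigma_j(z_j)\to a$.

If $a>0$, Lemma 5.1(iii) shows that $\nu$ is the only limit direction at $z$. So $X_\infty=a^q\nu$ on $H^+$, by (T) if $a>0$ and trivially if $a=0$. Likewise $X_\infty=-b^q\nu$ on the other side. Thus $\mu_\infty=(a^q+b^q)\mathcal H^{n-1}|_P$ for every blow-up. ∎

## 6. Proof of Theorem 2

**Proposition 6.1.** *The set $E\cap B_1$ is countably $(n-1)$-rectifiable, and the hypothesis of Lemma 5.3 holds at $\mathcal H^{n-1}$-a.e. point of it.*

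*Proof.* Let $E_0$ be the set of points of $E\cap B_1$ where $\Sigma^{q+1}$ has an approximate limit. By Proposition 4.1 and (G3), the rest of $E\cap B_1$ is rectifiable, and almost all of it consists of jump points.

**Jump points.** At such a point $x_0$ there are a unit vector $\nu$ and numbers $\sigma_-<\sigma_+\le\alpha$ such that, for every blow-up, $\Sigma_j\to\sigma_\pm$ locally in measure on $\{\pm z\cdot\nu>0\}$. By (5.2) and Lemma 5.2(a), $\Sigma_j\to\alpha$ on $\{z\cdot e_0>0\}$. Hence $e_0=\nu$.

Suppose $w(z)>0$ for some $z\in\nu^\perp$, and fix $\sigma\in(\sigma_-,\alpha)$. For $y$ near $z$ and all $t\ge0$,
$$w(y+t\nu)\ge\max\{w(y)-\alpha t,\ \alpha(t+y\cdot\nu)\}\ge\sigma t .$$
(Use the first term for $t\le w(y)/(2\alpha)$ and the second otherwise.) By Lemma 5.1(i), $\liminf\Sigma_j\ge\sigma$ on a full neighborhood of $z$. This contradicts $\sigma>\sigma_-$. So all blow-ups vanish on $\nu^\perp$.

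**Points of $E_0$.** Here (5.2) and Lemma 5.2(a) force $\Sigma_j\to\alpha$ locally in measure. By Lemma 5.2(b), the convex set $F$ has empty interior. So for each blow-up there is a hyperplane $P\ni0$, possibly depending on the blow-up, with
$$\{w=0\}\subset F\subset P.\tag{6.1}$$
Let $Z=\{v=0\}$. Call a scale $r$ *good at $x$* if there is a hyperplane $P'\ni0$ such that
$$\operatorname{dist}(x+rz,Z)\le r/8\quad\text{for all }z\in P'\cap\overline B_1 .$$

*Step 1: almost every point of $E_0$ has arbitrarily small good scales.* Otherwise, for some $r_0>0$, the set $W$ of points of $E_0$ with no good scale below $r_0$ has positive $\mathcal H^{n-1}$ outer measure.

By (G2), there is a blow-up at some $x_0\in W$ along which the closures of $B_1\cap r_j^{-1}(W-x_0)$ converge to a compact set $W_\infty$ with $\mathcal H^{n-1}(W_\infty)>0$. By (6.1), $W_\infty\subset P$.

Take a Lebesgue density point $z\in W_\infty$ relative to $P$. For some $s>0$, every point of $P\cap\overline B_s(z)$ is within $s/16$ of $W_\infty$. Choose $x_j\in W$ with $(x_j-x_0)/r_j\to z$. Then $sr_j$ is good at $x_j$ for large $j$, a contradiction.

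*Step 2: good scales propagate.* By (G1) applied to $\mu|_{Z^c}$, almost every $x_0\in E_0$ satisfies
$$\mu(B_r(x_0)\setminus Z)=o(r^{n-1}).$$
Fix such a point that also has arbitrarily small good scales. In any blow-up at $x_0$, each point of $\operatorname{spt}\mu_\infty$ is then a limit of zeros of $v_j$. In particular, $\operatorname{spt}\mu_\infty\subset\{w=0\}$.

Consider a blow-up along good scales $r_j$. There is a hyperplane $P'\ni0$ such that $P'\cap\overline B_1$ lies within $1/8$ of $F\subset P$. So the sine of the angle between $P$ and $P'$ is at most $1/8$. For every unit vector $\omega\in P$,
$$\sup_{y\in F}\omega\cdot y\ge|\pi_{P'}\omega|-\tfrac18\ge\tfrac34 ,$$
where $\pi_{P'}$ is the orthogonal projection. Since $F$ is closed and convex,
$$F\supset P\cap B_{3/4}.\tag{6.2}$$
By Lemma 5.2(c), $P\cap\overline B_{1/2}\subset\operatorname{spt}\mu_\infty$. Hence $\operatorname{dist}(\cdot,\{v_j=0\})\to0$ uniformly on $P\cap\overline B_{1/2}$. So all scales in $[r_j/4,r_j/2]$ are good for large $j$.

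Every sequence of good scales tending to $0$ has a subsequence of this kind. Therefore, for each sufficiently small good $r$, all scales in $[r/4,r/2]$ are good. By iteration, all sufficiently small scales are good at $x_0$.

*Step 3: conclusion.* In any blow-up at $x_0$ and for any $R>0$, the scales $Rr_j$ are eventually good. The argument for (6.2) gives $F\supset P\cap B_{3R/4}$. So $F=P$, and Lemma 5.2(c) yields
$$\mu_\infty=2\alpha^q\mathcal H^{n-1}|_P,\qquad w=0\ \text{ on }P.\tag{6.3}$$
In particular, $\Theta(\mu,x_0)=2\alpha^q$.

Thus almost all of $E_0$ lies in the Borel set $D=\{x\in B_1:\ \Theta(\mu,x)\text{ exists in }(0,\infty)\}$. By the differentiation theorem for measures, $\mu|_D$ and $\mu$ have the same density and the same rescaled limits at $\mu$-a.e. point of $D$. So (G4) applies to $\mu|_D$. By (G1), $\mu$-null subsets of $D$ are $\mathcal H^{n-1}$-null.

It follows that $D$, and hence $E_0$, is rectifiable. It also follows that at $\mathcal H^{n-1}$-a.e. point of $E_0$, the hyperplane in (6.3) does not depend on the blow-up. ∎

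We now finish the proof of Theorem 2.

Part 1 follows from Proposition 6.1 by covering $\Omega$ with countably many balls.

By Lemma 5.3, $S^q\le\Theta(\mu,\cdot)$ at $\mathcal H^{n-1}$-a.e. point of $E\cap B_1$. Then (G1) and Proposition 4.1 give
$$\int_{E\cap B_1}S^q\,d\mathcal H^{n-1}\le\mu(B_1)\le C(n).$$
Undoing the normalization gives part 2.

On $\mathcal R(u)\setminus E$, part 3 holds with $a=b=0$. At almost every $x\in E$, Lemma 5.3 gives the expansion for $|u|$. If $a>0$, then for each $\eta\in(0,1)$ the function $u(x+\cdot)$ has no zero in a truncated cone $\{z\cdot\nu>\eta|z|,\ |z|<r_\eta\}$. These cones are connected and overlap, so $u$ has the same sign on all of them. The same holds on the other side if $b>0$. Attaching these signs to $a$ and $b$ proves part 3. ∎

## 7. Proof of Theorem 3

We combine (1.2) with a stability estimate that has a power rate. The rate comes from Jensen's auxiliary equation ([J]; see also the uniqueness chapter of [Lq]), which gives the following statement.

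> Let $h\in C(\overline B_1)$ be infinity-harmonic with Lipschitz boundary values, and let $\delta>0$. There is $h_\delta\in C(\overline B_1)$ with $h\le h_\delta\le h+C(n)\delta$ such that every $\varphi\in C^2$ touching $h_\delta$ from below in $B_1$ satisfies $|D\varphi|\ge\delta$ and $\Delta_\infty\varphi\le0$ at the contact point.

**Lemma 7.1.** *Let $u$ be Lipschitz on $\overline B_1$, with $|u|\le1$ and $-\varepsilon\le\Delta_\infty u\le\varepsilon$ in $B_1$, where $\varepsilon>0$. Let $h$ be infinity-harmonic with $h=u$ on $\partial B_1$. Then $|u-h|\le C\varepsilon^{1/5}$.*

*Proof.* Since $|h|\le1$, we may assume that $\delta=(8\varepsilon)^{1/5}$ is small. Let $\Phi(t)=t-\delta t^2/2$ and $H=\Phi(h_\delta)$. Then $|H-h|\le C\delta$, and $\Phi'\ge1/2$ near the range of $h_\delta$. The identity
$$\Delta_\infty\Phi(\varphi)=\Phi'^3\Delta_\infty\varphi+\Phi'^2\Phi''|D\varphi|^4$$
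shows that $\Delta_\infty H\le-\delta^5/4=-2\varepsilon$.

Suppose $\max_{\overline B_1}(u-H)>\max_{\partial B_1}(u-H)$. Doubling variables with a quadratic penalty, the theorem on sums [CIL, Theorem 3.2] gives $(\xi,M_1)\in\overline J^{2,+}u$ and $(\xi,M_2)\in\overline J^{2,-}H$ at interior points, with $M_1\le M_2$. Then
$$-\varepsilon\le\langle M_1\xi,\xi\rangle\le\langle M_2\xi,\xi\rangle\le-2\varepsilon,$$
which is false. So $u\le h+C\delta$. Apply the same argument to $-u$. ∎

**Proof of Theorem 3.** Apply Theorem 1 to $u$ minus its value at the center, and rescale $B_{r/2}$ to $B_1$. We may then assume that $u$ is $1$-Lipschitz in $B_1$ and $K\le1$. We must bound $[Du]_{C^{0,\beta}(B_{1/2})}$.

For $x\in B_{1/2}$ and $s<1/2$, the function $(u(x+sz)-u(x))/s$ satisfies the hypotheses of Lemma 7.1 with $\varepsilon=s$. By (1.2), its infinity-harmonic replacement is within $C|z|^{1+\alpha_0}$ of an affine function on $B_{1/2}$. So for $\rho\le s/2$,
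$$\inf_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(B_\rho(x))}\le C\big(s^{6/5}+\rho^{1+\alpha_0}s^{-\alpha_0}\big).$$
For small $\rho$, choose $s=\rho^{5(1+\alpha_0)/(6+5\alpha_0)}\ge2\rho$. Both terms then equal $\rho^{1+\beta}$. The characterization of $C^{1,\beta}$ by uniform affine approximation gives the estimate.

A solution of (1.1) is therefore $C^{1,\beta}_{\rm loc}$ in $\{u\ne0\}$. At a zero $x\notin E$ we have $\operatorname{Lip}u(x)=0$. So $Du(x)$ exists and equals $0$, and $Du(y)\to0$ as $y\to x$ through points of differentiability. ∎
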